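\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Darboux theorem for vertex algebras]{A Darboux theorem for vertex algebras and the basic cohomology of free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simple vertex superalgebra freely generated by finitely many fields of positive weight is a filtered deformation of generalized free fields. Using the basic cohomology complex, we deduce that, formally near a general point of its associated variety, it has a Miura transformation and is an affine vertex algebra up to $\beta\gamma$-systems and free fermions. The same holds for every simple strongly finitely generated vertex superalgebra whose $C_2$-algebra is generically reduced modulo its odd part. The filtration is that of Dong, Gao, Ren and Zhu \cite{DGRZ26}.
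\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

Most vertex algebras of conformal field theory, starting with the $W$-algebras, have generators whose $\lambda$-brackets are non-linear \cite{DSK05,DSK06}. There are two classical ways to remove the non-linearity. One is the \emph{Miura transformation}, which embeds the algebra in an algebra of free fields \cite{FL88,KW04}. The other is \emph{linearization}: one adds auxiliary fields and looks for new generators with linear brackets \cite{GS88,KS94,MR97}. Both have been carried out for particular algebras, by direct computation or by Hamiltonian reduction. In the present paper we show that, after completion, both exist for all simple freely generated vertex algebras.

Non-linearity is also the main difficulty in computing the cohomology of vertex algebras \cite{BDSHK19,BDSK21}. For linear brackets, that is, for Lie conformal algebras, one has the \emph{basic complex} and its long exact sequence \cite{BKV99,BDSK20}. De Sole, Heluani and Kac \cite{DSHK24} constructed a basic complex for arbitrary vertex algebras, but found that for unital ones it need not map onto the cohomology complex. We take the opposite route: we keep the basic complex of Lie conformal algebras, and use it to bring the vertex algebra itself to a linear form.

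In order to state the results, let $V$ be a strongly finitely generated vertex superalgebra. Recall \cite{Zhu96,Ara12} that
\begin{equation}\label{eq:RV}
R_V=V/V_{(-2)}V
\end{equation}
is a finitely generated commutative superalgebra under the product $a_{(-1)}b$. The \emph{associated variety} $X_V$ is the variety of its homomorphisms to $\mb C$. We say that $V$ is \emph{generically reduced} along an irreducible component $Z$ of $X_V$ if the quotient of $R_V$ by the ideal generated by its odd part is reduced at the generic point of $Z$. This holds if $V$ is freely generated by finitely many elements of positive weight, since then $R_V$ is a polynomial superalgebra.

Next, let $\mf a=\bigoplus_{s\in\frac12\mb Z_{>0}}\mf a_s$ be a finite-dimensional graded superspace, with a non-degenerate even bilinear form on each $\mf a_s$, supersymmetric for $s\in\mb Z$ and super-skewsymmetric otherwise. The algebra of \emph{generalized free fields} $\mc F(\mf a)$ is freely generated by $\mf a$, with
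\begin{equation}\label{eq:gff}
[a_\lambda b]=\delta_{s,t}\,\frac{\lambda^{2s-1}}{(2s-1)!}\,(a|b)\vac\,,\qquad a\in\mf a_s,\ b\in\mf a_t\,.
\end{equation}
The \emph{ordinary} free fields are those of weight $\frac12$ ($\beta\gamma$-systems and free fermions) and of weight $1$ (free bosons and symplectic fermions).

Every point of $X_V$ defines a canonical decreasing filtration of $V$ \cite{DGRZ26}, hence a completion $\widehat V$. Assume that $V$ is simple and generically reduced along $Z$, and take a general point of $Z$. Our first main result, Theorem \ref{thm:darboux}, is that
\begin{equation}\label{eq:main1}
\gr V\simeq\mc F(\mf a)
\end{equation}
for some $\mf a$. Neither a conformal vector nor a grading of $V$ is required. The second, Theorem \ref{thm:miura}, gives a Miura transformation
\begin{equation}\label{eq:main2}
V\hookrightarrow\widehat{\mc B}\,,
\end{equation}
where $\mc B$ is generated by $\dim\mf a$ ordinary free fields. If $V$ is self-dual and freely generated, then $\mc B$ has exactly as many even and odd generators as $V$ (Proposition \ref{prop:growth}). The third, Theorem \ref{thm:linear}, is an isomorphism
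\begin{equation}\label{eq:main3}
(V\otimes\mc S)^{\wedge}\simeq\big(V(\mf g,\kappa,\sigma)\otimes\mc S'\big)^{\wedge}\,.
\end{equation}
Here $\mc S$ and $\mc S'$ are \emph{Weyl--Clifford algebras}, i.e.\ finite tensor products of $\beta\gamma$-systems and free fermions. The \emph{affine vertex algebra} $V(\mf g,\kappa,\sigma)$ is freely generated by a finite-dimensional Lie superalgebra $\mf g$, with
\begin{equation}\label{eq:affine}
[x_\lambda y]=[x,y]+\big(\sigma(x,y)+\lambda\kappa(x,y)\big)\vac\,,
\end{equation}
where $\kappa$ is a non-degenerate invariant supersymmetric form and $\sigma$ is a $2$-cocycle.

The closest earlier work is that of Dong, Gao, Ren and Zhu \cite{DGRZ26}. They introduced the filtration and proved that $\gr V$ is always a simple M\"obius vertex algebra, in order to compare $R_V$ with Zhu's algebra. Here we determine $\gr V$ at a general point and reconstruct $\widehat V$ from it. Beem, Meneghelli and Rastelli \cite{BMR19} proposed, on the basis of examples, that the vertex algebras of four-dimensional theories have free field realizations governed by a general point of $X_V$. Our \eqref{eq:main2} is a formal statement of this kind, in which $X_V$ need not be symplectic. Points of $X_V$ are viewed as translation invariant vacua in \cite{BG22}. Generalized free fields are known to arise as large level limits of $W$-algebras \cite{CL22}, whereas in \eqref{eq:main1} the algebra $V$ is fixed and need not belong to a family. Classical Darboux theorems for Hamiltonian operators were proved in \cite{Olv88,Get02}, and $\hbar$-adic quantizations of arc spaces of symplectic varieties are studied in \cite{BN26}.

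In Section \ref{sec:2} we review the filtration. In Section \ref{sec:3} we attach fields of $\gr V$ to tangent vectors of $\Spec R_V$, and show that $\gr V$ is free as soon as the three-point functions of these fields vanish. At a general point they do vanish, by an algebraic version of Goldstone's argument for massless particles. In Section \ref{sec:4} we compute the basic cohomology of free fields, and in Section \ref{sec:5} we use it to remove the obstructions to \eqref{eq:main2} and \eqref{eq:main3}.

The results are formal and local, so they do not compute the cohomology of $V$ itself. Some reducedness assumption is necessary, see Remark \ref{rem:minimal}. Without it, \cite{BMR19} suggests an additional $C_2$-cofinite factor in \eqref{eq:main1}; we do not prove this.

The base field is $\mb C$. By a vertex algebra we mean a unital vertex superalgebra \cite{Kac98}. All subspaces and bases are homogeneous for the parity. Formulas are written for even elements and extended by the Koszul sign rule.

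\section{The filtration attached to a point of the associated variety}\label{sec:2}

Lemma \ref{lem:sl2} and Proposition \ref{prop:filt} below are due to Dong, Gao, Ren and Zhu \cite[Sec.3]{DGRZ26}, who state them for vertex operator algebras of CFT type. We include proofs, since we need them for superalgebras without a grading.

\subsection{Filtered vertex algebras and their completions}\label{sec:2.1}

Given elements $b_1,\dots,b_d$ of a vertex algebra $V$, an \emph{ordered monomial} is an expression
\begin{equation}\label{eq:monomial}
b_{i_1(-1-k_1)}\cdots b_{i_l(-1-k_l)}\vac\,,\qquad l\geq0,\ k_j\geq0\,,
\end{equation}
in which the pairs $(i_j,k_j)$ are lexicographically non-decreasing, with no repetitions for odd $b_i$. The $b_i$ generate $V$ \emph{strongly} if the ordered monomials span $V$, and \emph{freely} if they form a basis.

A \emph{filtration} of $V$ is a decreasing exhaustive family of subspaces $F^p$, $p\in\frac12\mb Z$, such that $\vac\in F^0$ and
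\begin{equation}\label{eq:filt}
(F^p)_{(n)}F^q\subset F^{p+q-n-1}\,,\qquad n\in\mb Z\,.
\end{equation}
A \emph{grading} $V=\bigoplus_pV_p$ by \emph{weights} is defined by the same rule, and gives the filtration $F^p=V_{\geq p}$. All products extend by continuity to the \emph{completion} $\widehat V=\varprojlim V/F^p$. As for the pro-Lie conformal algebras of \cite{DSHK24}, $\lambda$-brackets in $\widehat V$ are formal power series in $\lambda$. A homomorphism of completions is an even linear map that preserves the filtrations, the vacuum and all products.

The \emph{Rees algebra} $V_\epsilon=\bigoplus_pF^p$ is a graded vertex algebra over $\mb C[\epsilon]$, where $\epsilon$ has weight $-\frac12$ and acts by the inclusions $F^p\subset F^{p-1/2}$. It is torsion free, and the weight $p$ part of $V_\epsilon/\epsilon^kV_\epsilon$ is $F^p/F^{p+k/2}$. In particular $V_\epsilon/\epsilon V_\epsilon=\gr V$.

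\subsection{Correlation functions at a point}\label{sec:2.2}

From now on $V$ is strongly finitely generated. Fix $\phi\in X_V$, view it as a linear function on $V$, and let $\mf m=\ker\phi$. We have $\phi(\partial V)=0$, so skewsymmetry gives
\begin{equation}\label{eq:sym}
\phi(a_{(n)}b)=(-1)^{n+1}\phi(b_{(n)}a)\,.
\end{equation}
For $s\in\frac12\mb Z_{\geq0}$ and $p\in\frac12\mb Z$ let
\begin{equation}\label{eq:JF}
J^s=\big\{a\in V\,\big|\,\phi(a_{(n)}V)=0\text{ for all }n<2s-1\big\}\,,\qquad F^p=\sum_{s+k\geq p}\partial^kJ^s\,.
\end{equation}
Then $J^0=F^0=V$, $J^{1/2}=F^{1/2}=\mf m$ and $\partial J^s\subset J^{s+1/2}$. Write $z_{ij}=z_i-z_j$ and
$$
\langle a_1,\dots,a_n\rangle=\phi\big(Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\big)\,.
$$
For $f\in\mc O_n^{\star T}=\mb C[z_{ij}^{\pm1}]_{1\leq i<j\leq n}$, let $\deg f$ be the largest total degree of a homogeneous component of $f$.

\begin{lemma}\label{lem:sl2}
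Let $a_i\in J^{s_i}$, $i=1,\dots,n$, where $n\geq2$.
\begin{enumerate}[(a)]
\item The series $\langle a_1,\dots,a_n\rangle$ is the expansion of an element of $\mc O_n^{\star T}$ of degree at most $-\sum_is_i$.
\item For $n=3$, its component of degree $-s_1-s_2-s_3$ is a multiple of the function $z_{12}^{s_3-s_1-s_2}z_{13}^{s_2-s_1-s_3}z_{23}^{s_1-s_2-s_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $N$, the fields can be permuted in $P=\prod_{i<j}z_{ij}^N\,\langle a_1,\dots,a_n\rangle$. Placing $a_i$ last shows that $P$ has no negative powers of $z_i$. Placing it first shows that the degree of $P$ in $z_i$ is at most $d_i=N(n-1)-2s_i$. Moreover $P$ is killed by $\sum_i\partial_{z_i}$. Hence a non-zero homogeneous component of $P$, of degree $D$, is a lowest weight vector of weight $2D-\sum_id_i$ in the finite-dimensional $\mf{sl}_2$-module $\bigotimes_i\mb C[z_i]_{\leq d_i}$. Therefore $2D\leq\sum_id_i$, which is (a). In case of equality the component is $\mf{sl}_2$-invariant. A tensor product of three irreducible modules has at most one invariant up to a scalar, and the function in (b), multiplied by $\prod_{i<j}z_{ij}^N$, is one.
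\end{proof}

Permuting the $a_i$ together with the $z_i$ changes these functions at most by a sign. By associativity, $\langle a_{(n)}b,\dots\rangle$ is the coefficient of $z_{12}^{-n-1}$ in the expansion of $\langle a,b,\dots\rangle$ at $z_1=z_2$. Hence
\begin{equation}\label{eq:ope}
\deg\langle a_{(n)}b,\dots\rangle\leq\deg\langle a,b,\dots\rangle+n+1\,.
\end{equation}
Differentiating in Lemma \ref{lem:sl2}(a), we also get
\begin{equation}\label{eq:degF}
\deg\langle a_1,\dots,a_n\rangle\leq-(p_1+\dots+p_n)\qquad\text{for }a_i\in F^{p_i}\,.
\end{equation}

\subsection{The associated graded vertex algebra}\label{sec:2.3}

For $s>0$ and $a\in J^s$, let $\ell^s_a(b)=\phi(a_{(2s-1)}b)$. Choose a complement $Q_s\subset J^s$ to the radical of the form $(a|b)=\ell^s_a(b)$ on $J^s$. By \eqref{eq:sym}, this form has the symmetry required in \eqref{eq:gff}, and $\ell_a^s$ vanishes on $J^{s+1/2}$.

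\begin{proposition}\label{prop:filt}
\begin{enumerate}[(a)]
\item The subspaces $F^p$ form a filtration of $V$. If $V$ is simple, then $\bigcap_pF^p=0$.
\item The spaces $Q_s$ are finite-dimensional, and
$$
A:=\gr V=\mb C\vac\oplus\bigoplus_{s>0}\mb C[\partial]\otimes Q_s\,,\qquad Q_s\subset A_s\,.
$$
\item Let $\langle\ \rangle_A$ denote the correlation functions defined by the projection $A\to A_0=\mb C$. For $x\in Q_s$, $y\in Q_t$, $w\in Q_u$ we have
\begin{equation}\label{eq:23}
\langle x,y\rangle_A=\delta_{s,t}(x|y)z_{12}^{-2s}\,,\qquad
\langle x,y,w\rangle_A=C(x,y,w)\,z_{12}^{u-s-t}z_{13}^{t-s-u}z_{23}^{s-t-u}\,,
\end{equation}
where the constant $C(x,y,w)$ is zero if $s+t+u\notin\mb Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose finitely many strong generators in $\mf m$. If $v$ is a monomial \eqref{eq:monomial} in them, then $\deg\langle v,b\rangle\leq-\frac l2-\sum_jk_j$ for all $b\in V$, by \eqref{eq:ope} and \eqref{eq:degF}. Hence each $J^s$ has finite codimension, and $\dim Q_s<\infty$.

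We show by induction on $s>0$ that
\begin{equation}\label{eq:decomp}
J^s=Q_s+\sum_{0<t<s}\partial^{2s-2t}Q_t+J^{s+1/2}\,.
\end{equation}
By the inductive assumption, $V=\mb C\vac+\partial V+\sum_{t<s}Q_t+J^s$. Let $a$ be in the radical of the form on $J^s$. Then $\ell^s_a$ vanishes on $\vac$, $\partial V$ and $J^s$, and so does $\ell^t_x$ for $x\in Q_t$, $t<s$. The functions $\ell^t_x$ vanish on $Q_{t'}$ for $t'>t$, and restrict to all linear functions on $Q_t$. Choosing $x_t\in Q_t$ in decreasing order of $t$, we get $\ell_a^s=\sum_t\ell^t_{x_t}$. Now $\ell^t_x$ is a non-zero multiple of $\ell^s_{\partial^{2s-2t}x}$, and an element $b\in J^s$ with $\ell^s_b=0$ lies in $J^{s+1/2}$. This proves \eqref{eq:decomp}.

By \eqref{eq:decomp}, any $a\in F^p$, $p>0$, is congruent modulo $F^{p+1/2}$ to a sum $\sum_t\partial^{p-t}x_t$, where $x_t\in Q_t$ and $p-t\in\mb Z_{\geq0}$. For $y\in Q_s$ we have
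$$
\deg\langle\partial^{p-t}x_t,y\rangle\leq t-p-2\max(s,t)\,,
$$
which is less than $-p-s$ unless $t=s$. So the coefficient of $z_{12}^{-p-s}$ in $\langle a,y\rangle$ is a non-zero multiple of $(x_s|y)$. Together with \eqref{eq:degF}, this gives the direct sum in (b). It also shows that, if $a\in F^p\setminus F^{p+1/2}$, then $\deg\langle a,y\rangle=-p-s$ for some $s$ and some $y\in F^s$ (for $p=0$ take $y=\vac$). Applying this to a product and using \eqref{eq:ope} and \eqref{eq:degF}, we obtain \eqref{eq:filt}. Consequently $\bigcap_pF^p$ is a proper ideal, proving (a). Finally, correlation functions in $A$ are the components of degree $-\sum_ip_i$ of those in \eqref{eq:degF}, so (c) follows from the above and Lemma \ref{lem:sl2}(b).
\end{proof}

We record three consequences. First, a non-zero element of $A_p$, $p>0$, has a non-zero two-point function with some $y\in Q_v$, $0<v\leq p$. Second, for $x\in Q_s$ let $\ell_x$ be the linear function on $A_s$ induced by $\ell_x^s$, extended by zero in the other weights. Then $x\mapsto\ell_x$ identifies $Q_s$ with $(A_s/\partial A_{s-1})^*$. Third, taking the coefficient of $z_1^{-2s}$ in \eqref{eq:23}, we get
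\begin{equation}\label{eq:C}
C(x,y,w)=\ell_x\big(y_{(t+u-s-1)}w\big)\,.
\end{equation}
Permuting the arguments of $C$ changes it at most by a sign.

\section{Generalized free fields at a general point}\label{sec:3}

\subsection{Fields associated to tangent vectors}\label{sec:3.1}

Let $\mf m^{(2)}=\mf m_{(-1)}\mf m+V_{(-2)}V$. The tangent superspace of $\Spec R_V$ at $\phi$ is the finite-dimensional space $T$ of linear functions on $V$ vanishing on $\mb C\vac+\mf m^{(2)}$. Let $T_s\subset T$ consist of those vanishing on $F^{s+1/2}$. An element $\xi\in T_s$ induces a function on $A_s/\partial A_{s-1}$, which equals $\ell_a$ for a unique $a\in Q_s$. We call $a$ the \emph{symbol} of $\xi$. The symbols form a subspace
$$
\mf a_s\subset Q_s\,,\qquad\mf a_s\simeq T_s/T_{s-1/2}\,,
$$
and we let $\mf a=\bigoplus_{s>0}\mf a_s$. Since $\xi$ vanishes on $\mf m^{(2)}$, we have
\begin{equation}\label{eq:prim}
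\ell_a(x_{(n)}y)=0\qquad\text{for }a\in\mf a_s,\ x,y\in A_{>0},\ n<0\,.
\end{equation}
Fix a basis $a_1,\dots,a_r$ of $\mf a$ with weights $s_1\leq\dots\leq s_r$. In an ordered monomial in the $a_i$, the first generator has the least weight.

\begin{lemma}\label{lem:count}
For every $p$, the dimension of $A_{<p}$ is at most the number of ordered monomials in $a_1,\dots,a_r$ of weight less than $p$.
\end{lemma}

\begin{proof}
The graded piece of degree $s$ of the filtration induced on $\mf m/\mf m^{(2)}$ is dual to $\mf a_s$. So a basis of $\mf m/\mf m^{(2)}$ is given by elements $b_i\in F^{s_i}$ of the same parity as $a_i$, one for each $s_i<p$, together with some further elements $b_i\in F^p$. By \eqref{eq:filt}, it suffices to show that the span $B$ of the ordered monomials in all these elements satisfies $V=B+F^p$.

Let $L^n$ be the span of all vectors $v^1_{(-1-k_1)}\cdots v^l_{(-1-k_l)}\vac$ with $v^j\in V$, $k_j\geq0$ and $\sum_jk_j\geq n$. By \cite{Li05}, the product $a_{(-1)}b$ and $\partial$ make $\bigoplus_nL^n/L^{n+1}$ a commutative differential superalgebra, generated by $L^0/L^1=R_V$. Let $\bar{\mf m}$ be the image of $\mf m$ in $R_V$. Modulo $\bar{\mf m}^{n+2p}$, every element of $R_V$ is a polynomial in the $b_i$. By the Leibniz rule, $L^n/L^{n+1}$ is therefore spanned by differential monomials in the $b_i$ and by $\bar{\mf m}^{2p}(L^n/L^{n+1})$. The latter space lifts to $F^p$, so $L^n\subset B+L^{n+1}+F^p$. Since $L^n\subset F^n$, the claim follows.
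\end{proof}

\subsection{A criterion for freeness}\label{sec:3.2}

In this subsection all computations take place in $A$.

\begin{lemma}\label{lem:adj}
Let $w\in Q_p$ and $x\in Q_t$, with $0<t<p$. The following are equivalent:
\begin{enumerate}[(i)]
\item $C(w,x,y)=0$ for all $y\in Q_v$, $0<v\leq p-t$;
\item $x_{(m)}w=0$ for all $m\geq2t-1$;
\item $\ell_w(x_{(n)}A)=0$ for all $n<0$.
\end{enumerate}
They hold if $w\in\mf a_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, we have $C(w,x,y)=\ell_w(x_{(t+v-p-1)}y)=\pm\ell_y(x_{(t+p-v-1)}w)$. Hence each of (ii) and (iii) implies (i). Conversely, (i) gives $\langle w,x,y\rangle_A=0$ for all $y\in A_{\leq p-t}$, including $y=\vac$ because $t\neq p$. This implies (ii), since $x_{(m)}w\in A_{\leq p-t}$. It also implies (iii), since only $y\in A_{p-t+n+1}$ contributes to $\ell_w(x_{(n)}y)$. For $w\in\mf a_p$, condition (i) follows from \eqref{eq:prim}.
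\end{proof}

\begin{proposition}\label{prop:free}
Assume that $C(a,a',a'')=0$ for all homogeneous $a,a',a''\in\mf a$. Then the form is non-degenerate on each $\mf a_s$, and $A\simeq\mc F(\mf a)$.
\end{proposition}

\begin{proof}
We prove the following two statements by induction on $N\in\frac12\mb Z_{\geq0}$:
\begin{enumerate}
\item[$(B_N)$] $[a_\lambda a']\in\mb C[\lambda]\vac$ for all $a\in\mf a_s$, $a'\in\mf a_{s'}$ with $s+s'\leq N$;
\item[$(M_N)$] the ordered monomials in the $a_i$ of weight $\leq N$ form a basis of $A_{\leq N}$.
\end{enumerate}
By \eqref{eq:23}, the brackets in $(B_N)$ are then given by \eqref{eq:gff}. Also, $(M_N)$ implies that the form is non-degenerate on $\mf a_s$ for $s\leq N$. Indeed, for $a\in\mf a_s$, the function $\ell_a$ vanishes on derivatives and, by \eqref{eq:prim}, on monomials with at least two factors. So these statements prove the proposition. They are trivial for $N=0$, and we assume them for $N-\frac12$.

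Suppose that $(B_N)$ fails for $a,a'$, with $s\leq s'$ and $s+s'=N$. Take the largest $n\geq0$ for which $w=a_{(n)}a'$ is non-zero and has positive weight $p=N-n-1$. Then $w\in Q_p$. Otherwise $\langle w,y\rangle_A\neq0$ for some $y\in Q_{p-k}$ with $k\geq1$. In that case $C(y,a,a')\neq0$, so $a_{(n+k)}a'\neq0$ by \eqref{eq:C}, contrary to the choice of $n$.

Let $x\in\mf a_t$ with $t\leq p/2$, and let $m\geq2t-1$. Since $t<s'$, Lemma \ref{lem:adj} gives $x_{(m)}a'=0$. Since $t+s<N$, the operators $x_{(m)}$ and $a_{(n)}$ commute, by $(B_{N-1/2})$. Hence $x_{(m)}w=0$. By Lemma \ref{lem:adj} again, $\ell_w$ vanishes on every ordered monomial of weight $p$ with at least two factors, because its first generator has weight at most $p/2$. It also vanishes on derivatives. Finally, it vanishes on $\mf a_p$, since $(a''|w)=C(a'',a,a')=0$ for $a''\in\mf a_p$. By $(M_{N-1/2})$ we get $\ell_w=0$, so $w=0$. This contradiction proves $(B_N)$.

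To prove $(M_N)$ it suffices, by Lemma \ref{lem:count}, to show that the ordered monomials of weight $N$ are linearly independent. Those with one factor are independent by Proposition \ref{prop:filt}(b). Consider then a linear combination $P+P'$, where $P'$ involves monomials with one factor and $P$ is a non-trivial combination of monomials with at least two factors. Let $a_{i(-1-k)}$ be a factor occurring in $P$ for which $t=s_i$ is minimal. Then $t\leq N/2$, and all generators occurring in $P$ have weight at most $N-t$.

Take $x\in\mf a_t$ with $(x|a_j)=\delta_{i,j}$ for all $a_j\in\mf a_t$, and let $m=2t-1+k$. By $(B_N)$ and \eqref{eq:gff},
$$
[x_{(m)},a_{j(-1-l)}]=\binom m{2t-1}\delta_{i,j}\delta_{k,l}\qquad\text{if }s_j\leq N-t\,.
$$
So $x_{(m)}$ acts on $P$ as a non-zero multiple of the partial derivative with respect to $a_{i(-1-k)}$. By $(M_{N-1/2})$, the vector $x_{(m)}P$ is non-zero, and its weight $N-t-k$ is positive.

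It remains to check that $x_{(m)}P'=0$. For this it is enough to show that $\langle x,a,y\rangle_A$ has no pole at $z_1=z_2$, for all $a\in\mf a_s$ and all $y\in Q_v$ with $0<v\leq N-t$. By \eqref{eq:23}, a pole requires $v<s+t$. In this case
$$
C(a,x,y)=\ell_a(x_{(n)}y)\,,\qquad n=t+v-s-1\leq2t-2\,.
$$
If $n<0$, this is zero by \eqref{eq:prim}. If $0\leq n\leq2t-2$, then $x_{(n)}$ commutes with all modes of the generators of weight at most $N-t$, by $(B_N)$. Hence $x_{(n)}y=0$, by $(M_{N-1/2})$. Thus $x_{(m)}(P+P')\neq0$, which proves $(M_N)$.
\end{proof}

\subsection{General points}\label{sec:3.3}

Let $V$ be generically reduced along the component $Z$ of $X_V$, and let $\Phi\colon V\to\mb C[Z]$ be the natural map. For a finite-dimensional subspace $W\subset V$ and $t\in\frac12\mb Z_{>0}$, consider the equations
\begin{equation}\label{eq:system}
\Phi(x_{(n)}b)=0\,,\qquad b\in V,\ n<2t-1\,,
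\end{equation}
for $x\in W\otimes\mb C(Z)$. This is a linear system in finitely many unknowns with coefficients in $\mb C[Z]$. Its value at $\phi\in Z$ is the system defining $W\cap J^t$. Fix an increasing sequence of such subspaces $W$ with union $V$.

\begin{definition}\label{def:general}
A point $\phi\in Z$ is \emph{general} if none of these countably many systems drops rank at $\phi$, and every even element of $T$ is tangent to the variety $Z$.
\end{definition}

Each rank condition holds on a dense open subset of $Z$, and so does the last condition, by generic reducedness. Hence all points outside a countable union of proper closed subsets are general.

\begin{lemma}\label{lem:goldstone}
Let $\phi$ be general, let $a\in\mf a_s$ be even, and let $x\in Q_t$, $y\in Q_u$. If $|t-u|<s$, then $C(a,x,y)=0$.
\end{lemma}

\begin{proof}
We may assume that $n=t+u-s-1$ is an integer. The hypothesis says that $n<2\min(t,u)-1$. Let $a$ be the symbol of an even $\xi\in T_s$. View $x$ and $y$ as elements of $J^t$ and $J^u$. Then $x_{(n)}y\in F^s$, and $C(a,x,y)=\xi(x_{(n)}y)$ by \eqref{eq:C}.

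Since the rank of \eqref{eq:system} does not drop at $\phi$, Cramer's rule extends $x$ to a solution $\sum_jx_j\otimes g_j$, with $g_j$ regular at $\phi$ and $\sum_jg_j(\phi)x_j=x$. In particular $\sum_jg_j\Phi(x_{j(n)}y)=0$. Differentiating along $\xi$, we get
$$
\xi(x_{(n)}y)+\sum_j\xi(g_j)\,\phi(x_{j(n)}y)=0\,.
$$
Every term of the sum vanishes, by \eqref{eq:sym} and because $y\in J^u$.
\end{proof}

\begin{theorem}\label{thm:darboux}
Let $V$ be a strongly finitely generated vertex algebra, generically reduced along a component $Z$ of $X_V$, and let $\phi\in Z$ be general. Then the filtration \eqref{eq:JF} satisfies $\gr V\simeq\mc F(\mf a)$, with $\dim\mf a_{\bar0}\leq\dim Z$. If $V$ is simple, the map $V\to\widehat V$ is injective.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:filt} and \ref{prop:free}, we only need to show that $C(a,a',a'')=0$ for $a\in\mf a_s$, $a'\in\mf a_t$, $a''\in\mf a_u$. Since $C$ is even, we may assume, after a permutation, that $a$ is even and $t\leq u$. If $u-t<s$, apply Lemma \ref{lem:goldstone}. Otherwise $C(a'',a,a')=\ell_{a''}(a_{(s+t-u-1)}a')$ vanishes by \eqref{eq:prim}.
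\end{proof}

\subsection{The number of free fields}\label{sec:3.4}

We call $V$ \emph{self-dual} if it has a grading $V=\bigoplus_{n\in\frac12\mb Z_{\geq0}}V_n$ with $V_0=\mb C\vac$, such that the pairing $(a,b)\mapsto a_{(2n-1)}b\in V_0$ is non-degenerate on each $V_n$. This holds for simple vertex operator algebras of CFT type with $L_1V_1=0$, since they have a non-degenerate invariant form \cite{Li94}.

\begin{proposition}\label{prop:growth}
In Theorem \ref{thm:darboux}, assume that $V$ is simple and self-dual, and let $r_i=\dim\mf a_{\bar i}$.
\begin{enumerate}[(a)]
\item We have $\log\dim V_{\leq n}\sim\pi\sqrt{(2r_0+r_1)n/3}$ as $n\to\infty$.
\item If $V$ is freely generated by $d_0$ even and $d_1$ odd homogeneous elements, then $r_0=d_0$ and $r_1=d_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the asymptotics of partition functions, the formula in (a) holds for $A$ in place of $V$. It remains true if finitely many modes $a_{i(-1-k)}$ are omitted. Lift the $a_i$ to elements of $F^{s_i}\cap V_{\leq D}$, for some $D$. The ordered monomials \eqref{eq:monomial} in the lifts are linearly independent. Those with all $k_j\geq K$ lie in $V_{\leq n}$ as soon as $(1+D/K)\sum_jk_j\leq n$. Letting $K\to\infty$ gives the lower bound in (a).

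For the upper bound, choose a basis $v_1,\dots,v_e$ of $V_n$ adapted to the filtration, with $v_i\in F^{p_i}\setminus F^{p_i+1/2}$. By self-duality, $\det\langle v_i,v_j\rangle$ has a non-zero term of degree $-2ne$. By \eqref{eq:degF}, its degree is at most $-2\sum_ip_i$. Hence $\sum_ip_i\leq ne$. So, for $\delta>0$, at most $e/(1+\delta)$ of the $p_i$ exceed $(1+\delta)n$, and
$$
\dim V_n\leq(1+\delta^{-1})\dim A_{\leq(1+\delta)n}\,.
$$
This proves (a). In (b) we have $r_i\leq\dim T_{\bar i}\leq d_i$, while (a) gives $2r_0+r_1=2d_0+d_1$.
\end{proof}

\begin{remark}\label{rem:minimal}
The reducedness assumption cannot be dropped. For a Virasoro minimal model $V\neq\mb C$, the variety $X_V$ is a point and $\gr V\simeq V$, which is not an algebra of generalized free fields.
\end{remark}

\section{The basic cohomology complex of free fields}\label{sec:4}

The computations in this section follow the method used for Hamiltonian operators with constant coefficients in \cite{DSK13}, and for ordinary free fields in \cite{BDSK20}.

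\subsection{The basic and the reduced complexes}\label{sec:4.1}

Let $U$ be a finite-dimensional graded superspace with a homogeneous basis $x_i$, and let $M$ be a graded module over the abelian Lie conformal superalgebra $\mb C[\partial]\otimes U$. Let $\Lambda$ be the exterior superalgebra on generators $c_i^{(n)}$, $n\geq0$, where $c_i=c_i^{(0)}$ is the dual basis and $\partial c_i^{(n)}=c_i^{(n+1)}$. The \emph{basic complex} is
\begin{equation}\label{eq:basic}
\widetilde C=\Lambda\otimes M\,,\qquad d=\sum_{i,n}\frac1{n!}\,c_i^{(n)}x_{i(n)}\,.
\end{equation}
It is graded by the degree in the $c_i^{(n)}$, and $d$ commutes with $\partial$. We let $\wt c_i^{(n)}=n+1-\wt x_i$, so that $d$ preserves weights.

The \emph{reduced complex} $C=\widetilde C/\partial\widetilde C$ is the Lie conformal algebra cohomology complex, see \cite{BKV99} and \cite[Sec.5.1]{DSHK24}. Its $1$-cochains are the linear maps $U\to M$. Its $2$-cochains are the skewsymmetric maps $\omega_\lambda\colon U\otimes U\to M[\lambda]$, the map $\omega_\lambda=\sum_n\lambda^n\omega_n$ being the class of $\frac12\sum_{i,j,n}c_i^{(n)}c_j\,\omega_n(x_i,x_j)$. If $\omega_\lambda(x,y)$ has weight $\wt x+\wt y-1+\delta$, where $\wt\lambda=1$, then this class has weight $1+\delta$.

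Below, $M$ is a freely generated vertex algebra whose generators have brackets in $\mb C[\lambda]\vac$, and $U$ lies in the span of their derivatives. We identify $M$ with the superalgebra of differential polynomials in its generators. The operators $x_{i(n)}$, $n\geq0$, are then derivations. So $\widetilde C$ is a free graded-commutative superalgebra, $d$ and $\partial$ are derivations, and $\partial$ is injective on $\widetilde C^n$ for $n\geq1$.

\subsection{Coefficients in ordinary free fields}\label{sec:4.2}

For $a\in\mf a_s$, let $m=\lceil s\rceil-1$, and introduce a generator $a^\flat$ of weight $s-m\in\{\frac12,1\}$. Let $(a^\flat|b^\flat)=(-1)^m(a|b)/(2s-1)!$ for $a,b\in\mf a_s$, and let generators coming from different $\mf a_s$ be orthogonal. We obtain an algebra $\mc B$ of ordinary free fields, and a graded embedding
\begin{equation}\label{eq:mu0}
\mu_0\colon\mc F(\mf a)\to\mc B\,,\qquad a\mapsto\partial^ma^\flat\,.
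\end{equation}

\begin{lemma}\label{lem:vanish}
For $U=\mf a$ and $M=\mc B$, the space $H^2(C)$ vanishes in weights greater than $1$.
\end{lemma}

\begin{proof}
For $a,b\in\mf a_s$, the bracket $[\mu_0(a)_\lambda b^\flat]$ is a non-zero multiple of $\lambda^{\lfloor s\rfloor}(a|b)\vac$. So $\mc B$ has free generators $u_i$ with $du_i=c_i^{(\lfloor s_i\rfloor)}$. Hence $\widetilde C$ is freely generated by the elements $\partial^nu_i$ and $d\partial^nu_i$, $n\geq0$, together with the $c_i^{(n)}$ for $n<\lfloor s_i\rfloor$. By the Poincar\'e lemma, its cohomology is generated by the latter, whose weights $n+1-s_i$ are non-positive. Thus $\widetilde C$ is exact in positive weights.

Let $\omega\in\widetilde C^2$ have weight greater than $1$ and satisfy $d\omega=\partial e$. Then $e$ has positive weight and $de=0$, so $e=de'$. Now $\omega-\partial e'$ is closed, hence exact.
\end{proof}

\subsection{Generalized free fields as abelian currents}\label{sec:4.3}

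For $s\geq1$ let $k=2s-1$ and $\mf g^{(s)}=\mf a_s[t]/(t^k)$, with
$$
\wt(at^i)=i+2-s\,,\qquad\kappa(at^i,bt^j)=(-1)^j\delta_{i+j,k-1}\frac{(a|b)}{k!}\,.
$$
The form $\kappa$ is supersymmetric and non-degenerate, and multiplication by $t$ is skewadjoint. Let $\mf g$ be the orthogonal sum of the $\mf g^{(s)}$, and let $U=\mf g\oplus\mf a_{1/2}$. Define
\begin{equation}\label{eq:H}
H_\lambda(x,y)=\kappa\big(x,(\lambda-t)y\big)\ \text{ on }\mf g\,,\qquad H_\lambda(x,y)=(x|y)\ \text{ on }\mf a_{1/2}\,,
\end{equation}
the two summands being orthogonal. Let $\mc A$ be the graded vertex algebra freely generated by $U$ with $[x_\lambda y]=H_\lambda(x,y)\vac$.

\begin{lemma}\label{lem:stab}
There is a graded isomorphism $\mc A\simeq\mc F(\mf a)\otimes\mc S$, where $\mc S$ is a graded Weyl--Clifford algebra, whose generators may have non-positive weights.
\end{lemma}

\begin{proof}
It suffices to consider one summand $\mf g^{(s)}$. Let $\mf g'$ be the span of the $at^i$ with $i\leq k-2$, and let $\pi(b)=\sum_{j=0}^{k-1}\partial^{k-1-j}(bt^j)$ for $b\in\mf a_s$. Then $\mf g'\oplus\pi(\mf a_s)$ freely generates the $\mb C[\partial]$-module $\mb C[\partial]\otimes\mf g^{(s)}$. For $x\in\mf g^{(s)}$ we have $[x_\lambda\pi(b)]=\lambda^k\kappa(x,b)\vac$. Hence $\pi(\mf a_s)$ commutes with $\mf g'$ and satisfies \eqref{eq:gff}.

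The form $H_0$ is non-degenerate on $\mf g'$, so there $H_\lambda(x,y)=H_0(x,(1+\lambda N)y)$ for an operator $N$. This operator is skewadjoint for $H_0$. It lowers weights, hence is nilpotent. The elements $x'=(1+\partial N)^{-1/2}x$, $x\in\mf g'$, therefore generate $\mb C[\partial]\otimes\mf g'$ and satisfy $[x'_\lambda y']=H_0(x,y)\vac$.
\end{proof}

Consider the complex \eqref{eq:basic} for this $U$ and $M=\mc A$. Let $K^n\subset C^n$ consist of the cochains which vanish if an argument lies in $\mf a_{1/2}$, and on $\mf g$ have the form
$$
\tau(y_1,\dots,y_n)\vac+\theta(y_1,\dots,y_n,\cdot\,)\,,\qquad\tau\in{\textstyle\bigwedge^n}\mf g^*,\ \theta\in{\textstyle\bigwedge^{n+1}}\mf g^*\,,
$$
where $\mf g^*$ is identified with $\mf g\subset\mc A$ by $\kappa$.

\begin{lemma}\label{lem:K}
If $\omega\in C^2$ and $d\omega\in K^3$, then $\omega\in K^2+dC^1$.
\end{lemma}

\begin{proof}
Choose the basis $x_i$ compatibly with $U=\mf g\oplus\mf a_{1/2}$, and let $E=\bigwedge\mf g^*\subset\widetilde C$ be generated by the $c_i$ with $x_i\in\mf g$. By \eqref{eq:H}, the basis $u_i$ dual to $x_i$ with respect to $\kappa\oplus(\cdot|\cdot)$ satisfies
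$$
du_i=\partial c_i-Dc_i\ \text{ for }x_i\in\mf g\,,\qquad du_i=c_i\ \text{ for }x_i\in\mf a_{1/2}\,,
$$
where $D$ is the derivation of $E$ given by a linear operator on $\mf g^*$. So $\widetilde C$ is freely generated over $E$ by the $\partial^nu_i$ and $d\partial^nu_i$, and the map $E\to H(\widetilde C)$ is an isomorphism. Note also that $E\cap\partial\widetilde C=0$, since every monomial of a total derivative contains a differentiated variable.

Let $h\colon E\to\widetilde C$ be the derivation sending $c_i$ to $u_i$. Then $dh=\partial-D$ on $E$, and $K^n$ is the image of $E^n+hE^{n+1}$. Lift $\omega$ to $\widetilde C^2$. By assumption,
$$
d\omega=\beta+h\alpha+\partial e\,,\qquad\beta\in E^3,\ \alpha\in E^4,\ e\in\widetilde C^3\,.
$$
Applying $d$ gives $D\alpha=\partial(\alpha+de)$, so both sides vanish. Thus $\alpha=-de$ is exact, which forces $\alpha=0$ and $de=0$. Write $e=\theta+de'$ with $\theta\in E^3$. Then
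$$
d(\omega-\partial e'-h\theta)=\beta+D\theta
$$
is an exact element of $E$, hence zero. Therefore $\omega-\partial e'-h\theta\in E^2+d\widetilde C^1$.
\end{proof}

\section{Miura transformation and linearization}\label{sec:5}

In this section $V$ is a simple strongly finitely generated vertex algebra, generically reduced along a component $Z$ of $X_V$. It carries the filtration at a general point of $Z$, so that $V_\epsilon/\epsilon V_\epsilon=\mc F(\mf a)$ by Theorem \ref{thm:darboux}.

\subsection{The Miura transformation}\label{sec:5.1}

\begin{theorem}\label{thm:miura}
\begin{enumerate}[(a)]
\item There is an injective homomorphism $\mu\colon\widehat V\to\widehat{\mc B}=\prod_p\mc B_p$ with $\gr\mu=\mu_0$. In particular, $V$ embeds in the completion of an algebra of $\dim\mf a$ ordinary free fields.
\item If $\mf a_s=0$ for all $s>1$, then $\mu$ is an isomorphism.
\end{enumerate}
\end{theorem}

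\begin{proof}
We construct compatible graded $\mb C[\epsilon]$-linear homomorphisms
$$
\Psi_k\colon V_\epsilon\to\mc B[\epsilon]/(\epsilon^k)\,,\qquad k\geq1\,,
$$
starting from the map $\Psi_1$ given by \eqref{eq:mu0}. Given $\Psi_k$, consider the graded vertex algebra
$$
G=\big\{(v,b)\in V_\epsilon\times\mc B[\epsilon]/(\epsilon^{k+1})\,\big|\,\Psi_k(v)=b\bmod\epsilon^k\big\}\,.
$$
It is an extension of $V_\epsilon$ by the square-zero ideal $\epsilon^k\mc B$, and we need to split it. Since $V_\epsilon$ is torsion free, $\epsilon G\cap\epsilon^k\mc B=0$. Hence $\bar G=G/\epsilon G$ is an extension of $\mc F(\mf a)$ by $\epsilon^k\mc B$, and $G=\bar G\times_{\mc F(\mf a)}V_\epsilon$. It therefore suffices to split $\bar G$.

Lift $\mf a$ to $\bar G$, preserving weights. The brackets of the lifts differ from \eqref{eq:gff} by $\epsilon^k\omega$, where $\omega$ is a $2$-cochain of weight $1+\frac k2$ with coefficients in $\mc B$. By the Jacobi identity, $d\omega=0$. By Lemma \ref{lem:vanish}, $\omega=d\eta$. After subtracting $\epsilon^k\eta$ from the lifts, the relations \eqref{eq:gff} hold exactly. Since these are defining relations of $\mc F(\mf a)$, we obtain a splitting, and hence $\Psi_{k+1}$.

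In weight $0$, the maps $\Psi_k$ are compatible linear maps $V/F^{k/2}\to\mc B/\mc B_{\geq k/2}$. Let $\mu$ be their limit. By $\mb C[\epsilon]$-linearity, the maps in the other weights are restrictions of $\mu$. So $\mu$ is a homomorphism with $\gr\mu=\mu_0$. The map $\mu_0$ is injective, and it is bijective under the assumption of (b). The same then holds for $\mu$.
\end{proof}

\begin{example}\label{ex:vir}
Let $V$ be a simple universal Virasoro vertex algebra with generator $L$ and central charge $c$, and let $\phi(L)=\nu\neq0$. Then $L-\nu\vac\in J^1$ has square $2\nu$ for the form on $J^1$, so $\mf a=\mf a_1$ is one-dimensional. One can take for $\mu$ the classical Miura transformation, expanded around $\phi$:
$$
L\mapsto\nu\vac+\sqrt{2\nu}\,\alpha+\tfrac12\alpha_{(-1)}\alpha+\rho\,\partial\alpha\,,\qquad[\alpha_\lambda\alpha]=\lambda\vac\,,\quad c=1-12\rho^2\,.
$$
\end{example}

\subsection{The linear normal form}\label{sec:5.2}

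Let $\mf g$, $\kappa$, $U$ and $\mc S$ be as in Section \ref{sec:4.3}, and give $V\otimes\mc S$ the tensor product filtration. Let $\mc S'=\mc F(\mf a_{1/2})$, which is a Weyl--Clifford algebra.

\begin{theorem}\label{thm:linear}
There exist a Lie superalgebra structure on $\mf g$ for which $\kappa$ is invariant, and a $2$-cocycle $\sigma$ on $\mf g$, such that
$$
(V\otimes\mc S)^{\wedge}\simeq\big(V(\mf g,\kappa,\sigma)\otimes\mc S'\big)^{\wedge}\,.
$$
On the right, $F^p$ is spanned by the ordered monomials in $U$ of weight at least $p$. We have $\dim\mf g=\sum_s(2s-1)\dim\mf a_s$.
\end{theorem}

\begin{proof}
Let $\mc A_\epsilon=V_\epsilon\otimes\mc S$ be the Rees algebra of $V\otimes\mc S$. By Lemma \ref{lem:stab}, $\mc A_\epsilon/\epsilon\mc A_\epsilon=\mc A$. We construct, by induction on $k\geq1$, the following even $\mb C[\epsilon]$-linear data:
\begin{enumerate}[(i)]
\item a weight preserving map $j\colon U[\epsilon]\to\mc A_\epsilon$ lifting the inclusion $U\subset\mc A$;
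\item a bracket $[\cdot\,,\cdot]$ on $\mf g[\epsilon]$, of weight $-1$ and divisible by $\epsilon$, such that $\kappa([x,y],z)$ is alternating;
\item an alternating form $\tau$ on $\mf g[\epsilon]$, of weight $-1$ and divisible by $\epsilon$.
\end{enumerate}
We extend the last two by zero on $\mf a_{1/2}$, and require that
\begin{equation}\label{eq:approx}
[j(x)_\lambda j(y)]=j([x,y])+\big(H_\lambda(x,y)+\tau(x,y)\big)\vac+\epsilon^k\omega_\lambda(x,y)
\end{equation}
for all $x,y\in U$, with $\omega_\lambda(x,y)\in\mc A_\epsilon[\lambda]$. For $k=1$ take any $j$, and let the bracket and $\tau$ be zero.

Assume \eqref{eq:approx}, and let $\bar\omega\in C^2$ be the reduction of $\omega$ modulo $\epsilon$. Substitute \eqref{eq:approx} in the Jacobi identity for $j(x),j(y),j(z)$, with variables $\lambda,\lambda'$. The scalar terms depending on these variables add up to
$$
\lambda\kappa(x,[y,z])-\lambda'\kappa(y,[x,z])-(\lambda+\lambda')\kappa([x,y],z)=0\,.
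$$
The terms in which $\omega$ is applied to a bracket are divisible by $\epsilon^{k+1}$. What remains is
\begin{equation}\label{eq:jacobi}
j\big(\alpha(x,y,z)\big)+\beta(x,y,z)\vac+\epsilon^k(d\bar\omega)_{\lambda,\lambda'}(x,y,z)\equiv0\mod\epsilon^{k+1}\,,
\end{equation}
where $\alpha$ and $\beta$ are the cyclic sums of $[x,[y,z]]$ and of $(H_0+\tau)(x,[y,z])$, respectively. The form $\beta$ is alternating. So is $\kappa(\alpha(x,y,z),w)$, since up to sign it is the cyclic sum of $\kappa([x,y],[z,w])$ over $x,y,z$.

Since $U\oplus\mb C\vac$ embeds in $\mc A$ and $\mc A_\epsilon$ is torsion free, \eqref{eq:jacobi} shows that $\alpha$ and $\beta$ are divisible by $\epsilon^k$, and that $d\bar\omega\in K^3$. By Lemma \ref{lem:K},
$$
\bar\omega=[\cdot\,,\cdot]'+\tau'\vac+d\eta\,,
$$
where $\kappa([x,y]',z)$ and $\tau'$ are alternating forms on $\mf g$. We may take all terms even and of the same weight as $\bar\omega$. Lift $\eta$ to $\mc A_\epsilon$. Replace $j$ by $j-\epsilon^k\eta$, add $\epsilon^k[\cdot\,,\cdot]'$ to the bracket, and add $\epsilon^k\tau'$ to $\tau$. Then \eqref{eq:approx} holds with $k+1$ in place of $k$.

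The corrections $[\cdot\,,\cdot]'$ and $\tau'$ have weight $\frac k2-1$. As $\mf g$ is finite-dimensional, they vanish for large $k$. So the bracket and $\tau$ stabilize, and for their final values $\alpha=\beta=0$. Thus $\mf g[\epsilon]$ is a Lie superalgebra over $\mb C[\epsilon]$, with invariant form $\kappa$ and $2$-cocycle $H_0+\tau$. Setting $\epsilon=1$ defines the bracket on $\mf g$ and the cocycle $\sigma$.

Let $\mc V_\epsilon$ be the vertex algebra over $\mb C[\epsilon]$ generated by $U$ with the relations \eqref{eq:approx} for $\omega=0$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials form a $\mb C[\epsilon]$-basis of $\mc V_\epsilon$. So it is the Rees algebra of $V(\mf g,\kappa,\sigma)\otimes\mc S'$. The maps $j$ induce compatible graded homomorphisms
$$
\mc V_\epsilon/\epsilon^k\mc V_\epsilon\to\mc A_\epsilon/\epsilon^k\mc A_\epsilon\,,\qquad k\geq1\,.
$$
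For $k=1$ this is the identity of $\mc A$. Since $\mc V_\epsilon$ and $\mc A_\epsilon$ are torsion free, these maps are isomorphisms for all $k$. They identify the quotients $F^p/F^q$ of the two filtered algebras, compatibly with inclusions and products, and hence identify the completions.
\end{proof}

\end{document}
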